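\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Geometric progressions, domino tilings of the Aztec diamonds and $q$-Narayana polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Aztec diamond theorem of Elkies, Kuperberg, Larsen and Propp is proved, with both of its statistics,
  directly from the weighted adjacency matrix of the diamond.
  Each factor of the product formula is detected by a null vector made of geometric progressions,
  and a comparison of degrees shows that there is no other factor.
  The proof is self-contained and uses no lattice paths, no height functions and no induction on the order.
  Kamioka's T\"oplitz determinant of $q$-Narayana polynomials is also evaluated,
  with one identity of power series in place of the theory of Laurent biorthogonal polynomials.
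\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

{\em Kasteleyn matrices} are weighted adjacency matrices whose determinants enumerate
the domino tilings of a plane region \cite{Kasteleyn,Percus}.
Their order grows with the area of the region,
so the enumeration is often transferred to a smaller determinant or to a recurrence.
In this paper, we show that no such transfer is needed for the Aztec diamond:
the factors of the determinant can be read off from the matrix itself.

For $n \in \mathbb{N} = \{0,1,2,\ldots\}$,
the {\em Aztec diamond} $\mathit{AD}_n$ consists of the unit lattice squares contained in $|x|+|y| \le n+1$.
We write $T_n$ for the set of its {\em tilings}, that is, its partitions into {\em dominoes},
or pairs of adjacent squares.
All rows of $\mathit{AD}_n$ have even length, so exactly one tiling $T^0$ has no vertical domino.
An {\em elementary move} replaces two parallel dominoes filling a two-by-two block
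with the other two dominoes filling that block.
The {\em rank} $r(T)$ is the least number of elementary moves leading from $T^0$ to $T$,
and $v(T)$ is half the number of vertical dominoes of $T$.
(That the rank is finite is part of Lemma \ref{lem:rank}.)

\begin{thm}[Aztec diamond theorem \cite{EKLP}] \label{thm:ADT}
  For every $n \in \mathbb{N}$,
  \begin{gather} \label{eq:ADT}
    \sum_{T \in T_n} t^{v(T)} q^{r(T)} = \prod_{k=0}^{n-1} (1 + t q^{2k+1})^{n-k}.
  \end{gather}
\end{thm}

Kamioka \cite{Kamioka} derived Theorem \ref{thm:ADT} from a T\"oplitz determinant of $q$-Narayana polynomials,
which he evaluated with Laurent biorthogonal polynomials.
We have two aims:
(i) to prove Theorem \ref{thm:ADT} by a short direct argument;
(ii) to shorten the evaluation of Kamioka's determinant, over its whole range of parameters.
The two proofs are independent of each other.

Most proofs of \eqref{eq:ADT}, or of its case $t=q=1$, follow one of two plans.
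The first relates diamonds of different orders,
by domino shuffling \cite{EKLP} and its streamlined form due to Fendler and Grieser \cite{Fendler-Grieser},
by complementation \cite{Ciucu}, or by graphical condensation \cite{Kuo}.
The second encodes tilings by other objects, such as monotone triangles \cite{EKLP},
non-intersecting paths \cite{Brualdi-Kirkland,Eu-Fu,Bosio-vanLeeuwen,Kamioka}
or interlacing partitions \cite{BCC}, and then enumerates those.
To obtain the exponent of $q$ one must also express the rank as a weight,
which is done in \cite{EKLP} with height functions.
Our proof follows neither plan.
It consists of one null vector, a degree count and the inspection of one extremal domino,
and it quotes no result on tilings, not even Kasteleyn's theorem.

Several of the ingredients are known.
The weights of Section \ref{sec:det} are Stanley's, up to normalization,
and Theorem \ref{thm:det} is a signed form of his product formula;
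see \cite{Yang,Ciucu} and \cite[Corollary 20]{Boutillier-deTiliere}.
Evaluating a determinant through null vectors is the method of identification of factors
\cite[Section 2.4]{Krattenthaler}.
Functions of exponential type annihilated by a Kasteleyn operator appear in Kenyon's work \cite{Kenyon}.
Boutillier and de Tili\`ere \cite{Boutillier-deTiliere} use such functions to invert
the Kasteleyn matrix of the Aztec diamond, but obtain its determinant from a recurrence in $n$.
Kuperberg \cite{Kuperberg} found the Smith normal form of the unweighted matrix.
The step which we have not seen elsewhere is that such a function can be confined to a strip of diagonals
when one factor of Stanley's product vanishes, and that this determines the determinant.

The sections are arranged as follows.
In Section \ref{sec:det}, we factor the determinant of the diamond (Theorem \ref{thm:det}).
In Section \ref{sec:ADT}, we compute the rank (Lemma \ref{lem:rank}) and deduce Theorem \ref{thm:ADT}.
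Section \ref{sec:Narayana} treats the determinant of $q$-Narayana polynomials (Theorem \ref{thm:Narayana}),
and Section \ref{sec:conclusions} contains some remarks.

\section{Adjacency matrix and geometric progressions}
\label{sec:det}

In Section \ref{sec:det}, we evaluate a determinant whose terms are the tilings of $\mathit{AD}_n$.
We may assume that $n \ge 1$.

Label the unit square with center $(x,y)$ by $(a,b) = (n+x+y,\, n+x-y)$.
The squares of $\mathit{AD}_n$ are then the pairs of integers with
\begin{gather*}
  0 \le a \le 2n, \qquad 0 \le b \le 2n, \qquad \text{$a+b$ odd}.
\end{gather*}
A step to the right adds $(1,1)$ to the label, and a step upward adds $(1,-1)$.
We say that $(a,b)$ lies on the {\em diagonal} $a$,
and we color it {\em white} if $a$ is even and {\em black} if $a$ is odd.
(See Figure \ref{fig:labels}.)
There are $n(n+1)$ squares of each color.

\begin{figure}[ht]
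  \centering
  \renewcommand{\arraystretch}{1.9}
  \begin{tabular}{|c|c|c|c|}
    \cline{2-3}
    \multicolumn{1}{c|}{} & $\mathbf{3,0}$ & $4,1$ & \multicolumn{1}{c}{} \\ \hline
    $\mathbf{1,0}$ & $2,1$ & $\mathbf{3,2}$ & $4,3$ \\ \hline
    $0,1$ & $\mathbf{1,2}$ & $2,3$ & $\mathbf{3,4}$ \\ \hline
    \multicolumn{1}{c|}{} & $0,3$ & $\mathbf{1,4}$ & \multicolumn{1}{c}{} \\ \cline{2-3}
  \end{tabular}
  \caption{The labels $a,b$ on $\mathit{AD}_2$, with the black squares in boldface.}
  \label{fig:labels}
\end{figure}

Let $u_1,\ldots,u_{2n}$ be indeterminates.
A horizontal domino has weight $1$,
and a vertical domino has weight $u_a$ if its upper square lies on the diagonal $a$.
The weight $w(T)$ of a tiling is the product of the weights of its dominoes.
Let $K$ be the matrix with rows indexed by the white squares and columns by the black squares,
whose entry is the weight of the domino formed by the two squares, or $0$ if they are not adjacent.
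We order the rows and columns so that the dominoes of $T^0$ occupy the main diagonal.
By the definition of the determinant,
\begin{gather} \label{eq:expansion}
  \det K = \sum_{T \in T_n} \operatorname{sgn}(T)\, w(T),
\end{gather}
where $\operatorname{sgn}(T)$ is the sign of the permutation given by $T$, and $\operatorname{sgn}(T^0) = 1$.

\begin{thm} \label{thm:det}
  We have
  \begin{gather} \label{eq:det}
    \det K = \prod_{\substack{1 \le i < j \le 2n \\ i \text{ odd},\ j \text{ even}}} (1 - u_i u_j).
  \end{gather}
\end{thm}

\begin{proof}
  Consider a vector $f$ on the black squares which is a geometric progression along each diagonal,
  \begin{gather*}
    f(a,b) = c_a z^{b/2}, \qquad \text{with $c_{-1} = c_{2n+1} = 0$.}
  \end{gather*}
  For a white square $(a,b)$ we have $1 \le b \le 2n-1$,
  so a neighbor can be missing only on the diagonal $-1$ or $2n+1$, where $f$ is zero.
  Summing over the left, lower, right and upper neighbors therefore gives
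  \begin{gather} \label{eq:Kf}
    (Kf)(a,b) = z^{(b-1)/2} \bigl\{ (1 + u_a z)\, c_{a-1} + (z + u_{a+1})\, c_{a+1} \bigr\}.
  \end{gather}
  (The values of $u_0$ and $u_{2n+1}$ play no role.)

  Fix a pair $i<j$ occurring in \eqref{eq:det},
  and give the variables any complex values with $u_i u_j = 1$.
  Take $z = -u_i$, and put $c_a = 0$ unless $i \le a < j$.
  The expression in braces vanishes trivially for $a < i-1$ and for $a > j$.
  It vanishes for $a = i-1$ because $z + u_i = 0$, and for $a = j$ because $1 + u_j z = 0$.
  The remaining conditions, for $a = i+1, i+3, \ldots, j-2$, are homogeneous linear equations
  in $c_i, c_{i+2}, \ldots, c_{j-1}$, with one equation fewer than unknowns.
  Hence $Kf = 0$ for some $f \neq 0$.

  Thus $\det K$ vanishes wherever the irreducible polynomial $1 - u_i u_j$ does, and so is divisible by it.
  These $n(n+1)/2$ polynomials are pairwise coprime,
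  so their product, of degree $n(n+1)$, divides $\det K$.
  But $\det K$ has degree at most $n(n+1)$, the order of $K$.
  The quotient is therefore a constant, and setting all $u_a = 0$ shows that it is $1$.
\end{proof}

\section{Proof of Aztec diamond theorem}
\label{sec:ADT}

In Section \ref{sec:ADT}, we recover $v(T)$ and $r(T)$ from the weight $w(T)$.
Let us call a vertical domino white or black according to the color of its upper square, and put
\begin{gather*}
  e(T) = \sum (-1)^a a,
\end{gather*}
where the sum runs over the vertical dominoes of $T$, and $a$ is the diagonal of the upper square.
As in \cite[Part I, Section 2]{EKLP}, we identify the rank by finding a move which lowers a statistic.
An extremal domino takes the place of the height function used there.

\begin{lem} \label{lem:rank}
  Every $T \in T_n$ has $v(T)$ white and $v(T)$ black vertical dominoes.
  Moreover, $T$ can be reached from $T^0$ by elementary moves, and $r(T) = e(T)$.
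\end{lem}

\begin{proof}
  Since the rows have even length, there are equally many white and black squares
  above any horizontal lattice line.
  Hence the line cuts equally many white and black vertical dominoes.
  This proves the first assertion.

  Two vertical dominoes filling a block whose upper left square is on the diagonal $a$
  contribute $(-1)^a a + (-1)^{a+1}(a+1) = (-1)^{a+1}$ to $e$.
  So every move changes $e$ by $\pm 1$, and $e$ decreases when we rotate
  \begin{enumerate}
  \item[(A)] two vertical dominoes in a block whose upper left square is black, or
  \item[(B)] two horizontal dominoes in a block whose upper left square is white.
  \end{enumerate}

  Let $T \neq T^0$.
  Then $T$ has a black vertical domino.
  Choose one, $D$, as far to the right as possible, with squares $(a,b)$ and $(a-1,b+1)$.
  The two squares to its right are $(a+1,b+1)$, which is white, and below that $(a,b+2)$, which is black.
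  Both belong to $\mathit{AD}_n$, since $a$ and $b+1$ are odd and hence less than $2n$.
  If a vertical domino covers one of them, it is white by the choice of $D$.
  It then covers both, and forms a block (A) with $D$.
  Otherwise both are covered by horizontal dominoes extending to the right, and these form a block (B).

  Thus every $T \neq T^0$ admits a move which lowers $e$ by one.
  As $T_n$ is finite, repeating such moves leads to $T^0$, and it takes $e(T) - e(T^0) = e(T)$ of them.
  No shorter sequence exists, since a move changes $e$ by only one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ADT}]
  An elementary move exchanges the partners of two white squares, so $\operatorname{sgn}(T) = (-1)^{r(T)}$.
  Substitute
  \begin{gather*}
    u_a = (-q)^{-a} \quad \text{for odd $a$}, \qquad u_a = t(-q)^{a} \quad \text{for even $a$}.
  \end{gather*}
  Lemma \ref{lem:rank} gives $w(T) = t^{v(T)} (-q)^{r(T)}$,
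  so \eqref{eq:expansion} becomes the left-hand side of \eqref{eq:ADT}.
  In \eqref{eq:det}, the factor $1 - u_i u_j$ becomes $1 + t q^{j-i}$,
  and $j-i = 2k+1$ holds for exactly $n-k$ pairs.
  This is the right-hand side of \eqref{eq:ADT}.
\end{proof}

\section{Determinant of $q$-Narayana polynomials}
\label{sec:Narayana}

In Section \ref{sec:Narayana}, we turn to the determinant evaluated in \cite[Section 6]{Kamioka}.
A {\em Schr\"oder path} has steps $(1,1)$, $(1,-1)$ and $(2,0)$ and stays weakly above the $x$-axis.
For $k \in \mathbb{N}$, the {\em $q$-Narayana polynomial} is
\begin{gather*}
  N_k = N_k(t,q) = \sum_{P} t^{\mathrm{level}(P)} q^{\mathrm{area}(P)},
\end{gather*}
summed over the Schr\"oder paths from $(0,0)$ to $(2k,0)$.
Here $\mathrm{level}(P)$ counts the steps $(2,0)$, and $\mathrm{area}(P)$ is the area between $P$ and the axis.
Negative indices are defined by
\begin{gather} \label{eq:negative}
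  N_{-k-1}(t,q) = t^{-2k-1} N_k(t,q^{-1}),
\end{gather}
which then holds for all $k \in \mathbb{Z}$.\footnote{%
  This is the extension given by the moments in \cite[Theorem 7]{Kamioka}.
  Where it is restated for $k<0$ in Section 6 of the arXiv version,
  the exponent $-2|k|-1$ should read $-2|k|+1$.}
We consider
\begin{gather*}
  \mathcal{N}^{(s)}_n = \mathcal{N}^{(s)}_n(t,q) = \det(N_{s+j-k-1})_{j,k=0,\ldots,n-1},
  \qquad \mathcal{N}^{(s)}_0 = 1.
\end{gather*}

The following lemma is the result for which Laurent biorthogonal polynomials are needed in \cite{Kamioka}.
We prove it by adapting to T\"oplitz matrices the generating function method
which Gessel and Xin \cite{Gessel-Xin} and Sulanke and Xin \cite{Sulanke-Xin} apply to Hankel matrices.

\begin{lem} \label{lem:initial}
  For $n \in \mathbb{N}$, we have $\mathcal{N}^{(1)}_n = (-q/t)^{n(n-1)/2}$.
\end{lem}

\begin{proof}
  Let $F(x) = \sum_{k \ge 0} N_k x^k$ and $G(y) = \sum_{k \ge 0} N_{-k-1} y^k$.
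  Cutting a nonempty path at its first return to the axis gives
  $F(x) = 1 + t x F(x) + q x F(q^2 x) F(x)$,
  because enclosing a path of width $2j$ between an up step and a down step adds $2j+1$ to its area.
  From this and \eqref{eq:negative},
  \begin{gather*}
    \frac{1}{F(x)} = 1 - t x - q x F(q^2 x), \qquad
    \frac{1}{G(y)} = t - y - q^{-1} y G(q^{-2} y).
  \end{gather*}
  The matrix $(N_{j-k})$ has the generating function
  \begin{gather*}
    A(x,y) = \sum_{j,k \ge 0} N_{j-k} x^j y^k = \frac{F(x) + y G(y)}{1 - xy},
  \end{gather*}
  and hence
  \begin{align*}
    \frac{A(x,y)}{F(x) G(y)}
    &= t - \frac{q^{-1} y G(q^{-2} y) + q x y F(q^2 x)}{1 - xy} \\
    &= t - q^{-1} y G(q^{-2} y) - q x y A(q^2 x, q^{-2} y).
  \end{align*}
  For $n \ge 1$, take on both sides the determinant of the coefficients of $x^j y^k$ with $0 \le j,k < n$.
  Division by $F(x)$ and by $G(y)$ multiplies the coefficient matrix by triangular matrices
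  with diagonal entries $1$ and $t$, respectively, so the left-hand side gives $t^n \mathcal{N}^{(1)}_n$.
  On the right-hand side, the column $k=0$ is $(t,0,\ldots,0)$,
  and the entries with $j,k \ge 1$ are $-q^{1+2j-2k} N_{j-k}$.
  This gives $t (-q)^{n-1} \mathcal{N}^{(1)}_{n-1}$.
  Thus $\mathcal{N}^{(1)}_n = (-q/t)^{n-1} \mathcal{N}^{(1)}_{n-1}$, and the lemma follows.
\end{proof}

The other values of $s$ are reached, as in \cite{Kamioka}, by Sylvester's identity,
also called the Desnanot--Jacobi identity \cite[Section 2.3]{Krattenthaler}.
For a determinant $X$ of order $m \ge 2$, it reads
$X \cdot X^{1,m}_{1,m} = X^1_1 X^m_m - X^1_m X^m_1$,
where the subscripts and superscripts list the deleted rows and columns.
In our case it becomes
\begin{gather} \label{eq:Sylvester}
  \mathcal{N}^{(s+1)}_n \mathcal{N}^{(s-1)}_n
  = \bigl(\mathcal{N}^{(s)}_n\bigr)^2 - \mathcal{N}^{(s)}_{n+1} \mathcal{N}^{(s)}_{n-1}
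  \qquad \text{for $n \ge 1$.}
\end{gather}

\begin{thm}[Kamioka {\cite[Theorem 9]{Kamioka}}] \label{thm:Narayana}
  Let $n \in \mathbb{N}$, and put
  \begin{gather*}
    \varphi^{(s)}_n(t,q) = (-1)^{n(n-1)/2}\, t^{-(n-s)(n-s+1)/2}\, q^{n(n-1)(2s-1)/2}.
  \end{gather*}
  Then
  \begin{subequations}
    \begin{align}
      \mathcal{N}^{(s)}_n &= \varphi^{(s)}_n \prod_{k=1}^{s-1} (t + q^{2k-1})^{s-k}
      && \text{for $1 \le s \le n+1$,} \label{eq:positive} \\
      \mathcal{N}^{(s)}_n &= \varphi^{(s)}_n \prod_{k=1}^{|s|} (t + q^{-2k+1})^{|s|-k+1}
      && \text{for $-n \le s \le 0$.} \label{eq:nonpositive}
    \end{align}
  \end{subequations}
\end{thm}

\begin{proof}
  Applying \eqref{eq:negative} to every entry and transposing, we find
  \begin{gather*}
    \mathcal{N}^{(1-s)}_n(t,q) = t^{-n(2s-1)} \mathcal{N}^{(s)}_n(t,q^{-1}).
  \end{gather*}
  The monomials $\varphi^{(s)}_n$ obey the same relation,
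  so \eqref{eq:positive} for $s$ implies \eqref{eq:nonpositive} for $1-s$.
  In particular, Lemma \ref{lem:initial} settles both $s=1$ and $s=0$.

  Let $R^{(s)}_n \neq 0$ denote the right-hand side of \eqref{eq:positive} for $s \ge 0$,
  the product being empty for $s \le 1$.
  Taking second differences of the exponents, in $s$ and in $n$, we get for $s, n \ge 1$
  \begin{gather*}
    \frac{R^{(s+1)}_n R^{(s-1)}_n}{\bigl(R^{(s)}_n\bigr)^2} = \frac{t + q^{2s-1}}{t}, \qquad
    \frac{R^{(s)}_{n+1} R^{(s)}_{n-1}}{\bigl(R^{(s)}_n\bigr)^2} = -\frac{q^{2s-1}}{t}.
  \end{gather*}
  The two ratios add up to $1$, so $R^{(s)}_n$ also satisfies \eqref{eq:Sylvester}.
  Now let $s \ge 1$ and suppose that the theorem holds for $s-1$ and $s$.
  If $n \ge s$, every determinant in \eqref{eq:Sylvester} other than $\mathcal{N}^{(s+1)}_n$
  is covered by this hypothesis.
  Hence $\mathcal{N}^{(s+1)}_n = R^{(s+1)}_n$, which completes the induction on $s$.
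\end{proof}

\section{Concluding remarks}
\label{sec:conclusions}

We obtained the Aztec diamond theorem from two observations:
geometric progressions give null vectors of the adjacency matrix (Theorem \ref{thm:det}),
and a rightmost black vertical domino locates a move which lowers the rank (Lemma \ref{lem:rank}).
The second observation also supplies the signs in the determinant,
which is why Kasteleyn's theorem is not needed.

The independent variables $u_a$ keep the factors distinct, so that one null vector for each factor is enough.
They also explain the exponents in \eqref{eq:ADT}:
the factor $1 + t q^{2k+1}$ occurs once for each of the $n-k$ strips formed by $k+1$ consecutive black diagonals.
Unlike domino shuffling \cite{EKLP} and the combing of paths \cite{Bosio-vanLeeuwen},
the argument does not yield a bijection between tilings and binary words.

\end{document}
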